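# The Drinfeld map of a center is the identity: a short proof of the Bruguières–Virelizier theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruguières and Virelizier proved that the center of a pivotal fusion category $\mathcal C$ over a commutative ring is modular, of dimension $\dim(\mathcal C)^2$. We give a short, self-contained proof. The object $\bigoplus_{i,j} j^*\otimes i\otimes j\otimes i^*$, summed in one order, is the coend of the center. Summed in the other order, it is the end. The interchange law shows that the Drinfeld map between them is the identity, so the canonical pairing is non-degenerate. This argument uses no Hopf monads, Hopf algebra structure, integrals, Morita theory or pivotal structure. We also prove the accompanying semisimplicity criterion directly.

## 1. Introduction

### 1.1. Conventions

Let $\Bbbk$ be a nonzero commutative ring. Monoidal categories are strict. We write $XY$ for $X\otimes Y$, and an object also denotes its identity morphism. The left dual $X^*$ comes with $\mathrm{ev}_X:X^*X\to\mathbf 1$ and $\mathrm{coev}_X:\mathbf 1\to XX^*$. The right dual $X^\vee$ comes with $\widetilde{\mathrm{ev}}_X:XX^\vee\to\mathbf 1$ and $\widetilde{\mathrm{coev}}_X:\mathbf 1\to X^\vee X$. For $X=\mathbf 1$ these maps are identities. The structure maps of a direct sum are $\mathrm{in}_i$ and $\mathrm{pr}_i$.

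A *fusion category* over $\Bbbk$ is a $\Bbbk$-additive rigid monoidal category $\mathcal C$ having a finite set of objects $I\ni\mathbf 1$ such that:

- $\mathrm{End}(i)=\Bbbk$ and $\mathrm{Hom}(i,j)=0$ for distinct $i,j\in I$;
- every object is a finite direct sum of members of $I$.

An object of the *center* $\mathcal Z=\mathcal Z(\mathcal C)$ is an object $M$ of $\mathcal C$ with a *half braiding*. This is a natural family $\sigma^M_X:MX\to XM$ satisfying
$$\sigma^M_{\mathbf 1}=\mathrm{id},\qquad \sigma^M_{XY}=(X\otimes\sigma^M_Y)\circ(\sigma^M_X\otimes Y).$$
Such a family is automatically invertible. The inverse of $\sigma^M_X$ is
$$(\widetilde{\mathrm{ev}}_X\otimes MX)\circ(X\otimes\sigma^M_{X^\vee}\otimes X)\circ(XM\otimes\widetilde{\mathrm{coev}}_X).$$
The morphisms of $\mathcal Z$ are the *central* morphisms, that is, the morphisms of $\mathcal C$ commuting with the half braidings. The category $\mathcal Z$ is rigid and is braided by the maps $\sigma^M_N$. The forgetful functor $U:\mathcal Z\to\mathcal C$ preserves tensor products and duals, and we usually omit it from the notation. An unadorned $\mathrm{Hom}$ is taken in $\mathcal C$.

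A *coend of $\mathcal Z$* is a universal dinatural family $\iota_M:M^*M\to A$ in $\mathcal Z$. Its *canonical pairing* $\omega:AA\to\mathbf 1$ is defined by
$$\omega\circ(\iota_M\otimes\iota_N)=(\mathrm{ev}_M\otimes\mathrm{ev}_N)\circ\bigl(M^*\otimes(\sigma^{N^*}_M\circ\sigma^M_{N^*})\otimes N\bigr);\tag{1}$$
see [Ly] or [Sh, §3.1]. The pairing is *non-degenerate* if there is a morphism $\Omega:\mathbf 1\to AA$ in $\mathcal Z$ with
$$(\omega\otimes A)\circ(A\otimes\Omega)=\mathrm{id}_A=(A\otimes\omega)\circ(\Omega\otimes A).$$
(The mirror convention in (1) changes $\omega$ by the invertible antipode of $A$, so it gives the same notion.) Following [BV13], we call $\mathcal Z$ *modular* if it has a coend with non-degenerate canonical pairing.

If $\mathcal C$ is pivotal, we identify $X^\vee$ with $X^*$ and put
$$\dim_l X=\mathrm{ev}_X\circ\widetilde{\mathrm{coev}}_X,\qquad \dim_r X=\widetilde{\mathrm{ev}}_X\circ\mathrm{coev}_X,\qquad \dim\mathcal C=\sum_{i\in I}\dim_l(i)\dim_r(i).$$
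In that case $\mathcal Z$ is pivotal, and $\dim\mathcal Z$ means the dimension of its coend.

### 1.2. The theorems

**Theorem A.** *Let $\mathcal C$ be a fusion category over $\Bbbk$. Then $\mathcal Z(\mathcal C)$ is modular. If $\mathcal C$ is pivotal, then $\dim\mathcal Z(\mathcal C)=(\dim\mathcal C)^2$.*

The functor $U$ has a left adjoint $F$, constructed below. The objects $F(X)$ are called *free*.

**Theorem B.** *Let $\mathcal C$ be a pivotal fusion category over $\Bbbk$.*

1. *$\dim\mathcal C$ is invertible if and only if every object of $\mathcal Z(\mathcal C)$ is a retract of a free one.*
2. *If $\Bbbk$ is a field, then $\mathcal Z(\mathcal C)$ is semisimple if and only if $\dim\mathcal C\neq0$.*
3. *If $\Bbbk$ is an algebraically closed field, then $\mathcal Z(\mathcal C)$ is a fusion category if and only if $\dim\mathcal C\ne0$.*

For pivotal $\mathcal C$, these are the main results (i)–(iv) of Bruguières and Virelizier [BV13].

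### 1.3. Previous proofs

Müger [Mü] treated spherical fusion categories of nonzero dimension over an algebraically closed field, using the tube algebra and Morita theory.

Over a commutative ring, the only proof I know is that of [BV13]; see also the book [TV]. It imports explicit formulas for the Hopf algebra structure of the coend from the theory of doubles of Hopf monads [BV12]. It then proves a handleslide lemma, builds an integral and a cointegral by four diagrammatic computations, and applies a non-degeneracy criterion for pairings of braided Hopf algebras. The proof of Theorem B there also uses Maschke's theorem for Hopf monads [BV07].

Over an algebraically closed field there is another standard route. Etingof, Nikshych and Ostrik deduce from Morita invariance of the center that $\mathcal Z(\mathcal C)$ is factorizable ([ENO, §4], [EGNO, Proposition 8.6.3]). Shimizu proves that factorizability is equivalent to non-degeneracy of $\omega$ [Sh, Theorem 1.1]. That route also covers non-semisimple finite tensor categories, which are not treated here. It relies on exact module categories and Deligne products, and it does not give the theorem over a ring.

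### 1.4. What is new

The contribution is the proof. We show that one object $A$ carries both a universal coaction $\delta_M:M\to MA$ and a universal action $a_N:AN\to N$, and that
$$\sigma^N_M\circ\sigma^M_N=(M\otimes a_N)\circ(\delta_M\otimes N).$$
In general the double braiding factors in this way only after one inserts a morphism from the coend to the end, the *Drinfeld map*. Here that morphism is the identity, and non-degeneracy follows from the Yoneda lemma.

None of the results in §1.3 is used. In particular, we never need the explicit Hopf algebra structure or the integral computed in [BV13]. The pivotal hypothesis also disappears from the modularity statement, over every commutative ring.

Two ingredients are known and are reproved here. They are the adjoints of $U$ (Day and Street [DS]; see also [BV12]), and the transfer of a coend along an adjunction together with its lifting to $\mathcal Z$ [BV12]. The factorization above is a categorical counterpart of Reshetikhin and Semenov-Tian-Shansky's observation that Drinfeld doubles are factorizable [RS]. I have not found it used in the literature to prove Theorem A.

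## 2. Proof of Theorem A

The indices $i,j,\ell$ range over $I$.

A symmetry halves the work. Let $\mathcal C^\circ$ be $\mathcal C$ with both the arrows and the tensor product reversed. It is a fusion category with the same set $I$, the same half braidings and the same left duals, with $\mathrm{ev}$ and $\mathrm{coev}$ exchanged. "By symmetry" means "by the same statement for $\mathcal C^\circ$".

### Step 1. Natural families

A natural transformation between $\Bbbk$-linear functors on $\mathcal C$ is determined by its components on $I$, and these can be prescribed freely. This holds because every object is a direct sum of members of $I$ and every morphism is a matrix of scalars. Combining this with duality gives, for every $\Bbbk$-linear functor $G:\mathcal C\to\mathcal C$, bijections natural in $V$:
$$\mathrm{Hom}\Bigl(\bigoplus_j j^*G(j),\,V\Bigr)\cong\prod_j\mathrm{Hom}(G(j),jV)\cong\mathrm{Nat}_{X\in\mathcal C}(G(X),XV),\tag{2}$$
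$$\mathrm{Hom}\Bigl(V,\,\bigoplus_i G(i)i^*\Bigr)\cong\prod_i\mathrm{Hom}(Vi,G(i))\cong\mathrm{Nat}_{X\in\mathcal C}(VX,G(X)).\tag{3}$$

Define two functors and an object by
$$F(X)=\bigoplus_j j^*Xj,\qquad R(X)=\bigoplus_i iXi^*,$$
$$A=\bigoplus_{i,j}j^*\,i\,j\,i^*=\bigoplus_j j^*R(j)=\bigoplus_iF(i)\,i^*.$$
Under (2) and (3), the identity morphisms of these objects correspond to four families. They are natural in all variables, and their components on $I$ are as follows:
$$
\begin{aligned}
\lambda_{X,Z}&:XZ\to ZF(X), &\qquad \lambda_{X,j}&=(j\otimes\mathrm{in}_j)\circ(\mathrm{coev}_j\otimes Xj),\\
\rho_{X,Z}&:R(X)Z\to ZX, & \rho_{X,i}&=(iX\otimes\mathrm{ev}_i)\circ(\mathrm{pr}_i\otimes i),\\
d_X&:R(X)\to XA, & d_j&=(j\otimes\mathrm{in}_j)\circ(\mathrm{coev}_j\otimes R(j)),\\
e_X&:AX\to F(X), & e_i&=(F(i)\otimes\mathrm{ev}_i)\circ(\mathrm{pr}_i\otimes i).
\end{aligned}
$$
The symmetry exchanges $F$ with $R$, $\lambda$ with $\rho$, and $d$ with $e$.

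The following identity is the heart of the proof.

**Lemma 1.** *For all $X,Y\in\mathcal C$,*
$$(X\otimes e_Y)\circ(d_X\otimes Y)=\lambda_{Y,X}\circ\rho_{X,Y}\;:\;R(X)Y\to XF(Y).$$

*Proof.* By naturality we may take $X=j$ and $Y=i$. The parts $j^*R(j)$ and $F(i)i^*$ of $A$ have exactly one summand in common, namely $j^*iji^*$. So the left side is
$$R(j)\,i\xrightarrow{\ \mathrm{pr}_i\otimes i\ }i\,j\,i^*\,i\xrightarrow{\ \mathrm{coev}_j\otimes ij\otimes\mathrm{ev}_i\ }j\,j^*\,i\,j\xrightarrow{\ j\otimes\mathrm{in}_j\ }jF(i).$$
The right side is the same composite, with $\mathrm{ev}_i$ applied before $\mathrm{coev}_j$ instead of after it. ∎

### Step 2. The adjoints of the forgetful functor

**Lemma 2.** *The functors $F$ and $R$ lift to a left and a right adjoint of $U$, respectively. The counit $\varepsilon_N:F(N)\to N$ of the first adjunction and the unit $u_M:M\to R(M)$ of the second satisfy*
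$$\sigma^N_Z=(Z\otimes\varepsilon_N)\circ\lambda_{N,Z},\qquad \sigma^M_Z=\rho_{M,Z}\circ(u_M\otimes Z).\tag{4}$$

*Proof.* By symmetry it suffices to treat $F$. Fix $X$ and write $\lambda_Z=\lambda_{X,Z}$. For $G(Z)=XZY$, the bijection (2) reads
$$\mathrm{Hom}(F(X)Y,V)\cong\mathrm{Nat}_Z(XZY,ZV),\qquad g\mapsto(Z\otimes g)\circ(\lambda_Z\otimes Y).\tag{5}$$
So there is a unique $s_Y:F(X)Y\to YF(X)$ with
$$(Z\otimes s_Y)\circ(\lambda_Z\otimes Y)=\lambda_{ZY}\quad\text{for all }Z.\tag{6}$$
By injectivity of (5), $s$ is natural and $s_{\mathbf 1}=\mathrm{id}$. Likewise $s_{YY'}=(Y\otimes s_{Y'})\circ(s_Y\otimes Y')$, since both sides correspond to $\lambda_{ZYY'}$. Thus $s$ is a half braiding on $F(X)$. Put $\eta_X=\lambda_{\mathbf 1}:X\to F(X)$. Then (6) gives $\lambda_Y=s_Y\circ(\eta_X\otimes Y)$.

Let $N\in\mathcal Z$ and $f\in\mathrm{Hom}(X,N)$. A central $g:F(X)\to N$ with $g\circ\eta_X=f$ must satisfy
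$$(Z\otimes g)\circ\lambda_Z=\sigma^N_Z\circ(f\otimes Z)\quad\text{for all }Z.\tag{7}$$
By (5), exactly one morphism $g$ of $\mathcal C$ satisfies (7). Taking $Z=\mathbf 1$ shows that $g\circ\eta_X=f$. This $g$ is central, because $(Y\otimes g)\circ s_Y$ and $\sigma^N_Y\circ(g\otimes Y)$ both correspond under (5) to $\sigma^N_{ZY}\circ(f\otimes ZY)$.

Hence $X\mapsto(F(X),s)$ is left adjoint to $U$, with unit $\eta$. It agrees with $F$ on morphisms, by (7) and the naturality of $\lambda_{X,Z}$ in $X$. Taking $f=\mathrm{id}_N$ in (7) gives (4). ∎

### Step 3. The universal action and coaction

For $M,N\in\mathcal Z$, define morphisms of $\mathcal C$ by
$$a_N=\varepsilon_N\circ e_N:AN\to N,\qquad \delta_M=d_M\circ u_M:M\to MA.$$
Take $X=M$ and $Y=N$ in Lemma 1, precompose with $u_M\otimes N$, and postcompose with $M\otimes\varepsilon_N$. By (4), the result is
$$\boxed{(M\otimes a_N)\circ(\delta_M\otimes N)=\sigma^N_M\circ\sigma^M_N.}\tag{8}$$

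Below, $\mathrm{Nat}_{N\in\mathcal Z}$ denotes families of morphisms of $\mathcal C$ that are natural with respect to central morphisms. The same convention applies to $\mathrm{Dinat}_{N\in\mathcal Z}$.

**Lemma 3.** *For every $V\in\mathcal C$, the following maps are bijective:*
$$\mathrm{Hom}(V,A)\to\mathrm{Nat}_{N\in\mathcal Z}(VN,N),\qquad f\mapsto a_N\circ(f\otimes N),\tag{9}$$
$$\mathrm{Hom}(A,V)\to\mathrm{Nat}_{M\in\mathcal Z}(M,MV),\qquad g\mapsto(M\otimes g)\circ\delta_M.\tag{10}$$

*Proof.* The map (9) is the bijection (3) for $G=F$, followed by
$$\mathrm{Nat}_{X\in\mathcal C}(VX,F(X))\to\mathrm{Nat}_{N\in\mathcal Z}(VN,N),\qquad\theta\mapsto(\varepsilon_N\circ\theta_N)_N.$$
This second map has inverse $t\mapsto\bigl(t_{F(X)}\circ(V\otimes\eta_X)\bigr)_X$. Indeed, naturality and the triangle identities give
$$\varepsilon_{F(X)}\circ\theta_{F(X)}\circ(V\otimes\eta_X)=\varepsilon_{F(X)}\circ F(\eta_X)\circ\theta_X=\theta_X,$$
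$$\varepsilon_N\circ t_{F(N)}\circ(V\otimes\eta_N)=t_N\circ\bigl(V\otimes(\varepsilon_N\circ\eta_N)\bigr)=t_N.$$
The map (10) is bijective by symmetry. ∎

### Step 4. The coend and its dimension

Put
$$\iota_M=(\mathrm{ev}_M\otimes A)\circ(M^*\otimes\delta_M):M^*M\to A.$$
Duality identifies natural families $M\to MV$ with dinatural families $M^*M\to V$. So (10) says that $\iota$ is a universal dinatural family in $\mathcal C$. The families $\iota_M\otimes X$ and $X\otimes\iota_M$ are then universal too, because tensoring with $X$ on either side is a left adjoint.

We can therefore define $\sigma^A_X:AX\to XA$ by
$$\sigma^A_X\circ(\iota_M\otimes X)=(X\otimes\iota_M)\circ\sigma^{M^*M}_X.$$
The right side is dinatural in $M$ because duals and tensor products of central morphisms are central. By uniqueness, $\sigma^A$ inherits naturality and the two half braiding axioms from the $\sigma^{M^*M}$. Each $\iota_M$ is central by construction.

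Suppose that $V\in\mathcal Z$ and that $g\in\mathrm{Hom}(A,V)$ makes every $g\circ\iota_M$ central. Then $(X\otimes g)\circ\sigma^A_X$ and $\sigma^V_X\circ(g\otimes X)$ agree after composition with every $\iota_M\otimes X$, so $g$ is central. Hence $(A,\sigma^A)$, with the family $\iota$, is the coend of $\mathcal Z$.

If $\mathcal C$ is pivotal, then $\dim_l$ and $\dim_r$ are additive, multiplicative, exchanged by duality and preserved by $U$. Therefore
$$\dim_lA=\dim_rA=\sum_{i,j}\dim_l(i)\dim_r(i)\dim_l(j)\dim_r(j)=(\dim\mathcal C)^2.$$

### Step 5. Non-degeneracy

Substitute (8), for the pair $(M,N^*)$, into (1). This gives
$$\omega\circ(\iota_M\otimes\iota_N)=\mathrm{ev}_N\circ(a_{N^*}\otimes N)\circ(\iota_M\otimes N^*N).$$
Since this holds for all $M$,
$$\omega\circ(A\otimes\iota_N)=\mathrm{ev}_N\circ(a_{N^*}\otimes N).\tag{11}$$
For $V\in\mathcal C$, consider the chain of bijections
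$$
\begin{aligned}
\mathrm{Hom}(V,A)&\cong\mathrm{Nat}_{N\in\mathcal Z}(VN,N)&&\text{by (9)}\\
&\cong\mathrm{Nat}_{N\in\mathcal Z}(VN^*,N^*)&&\text{as $N\mapsto N^*$ is an anti-equivalence of $\mathcal Z$}\\
&\cong\mathrm{Dinat}_{N\in\mathcal Z}(VN^*N,\mathbf 1)&&\text{by duality}\\
&\cong\mathrm{Hom}(VA,\mathbf 1)&&\text{as $V\otimes\iota_N$ is universal.}
\end{aligned}
$$
The first three send $f$ to the family $\mathrm{ev}_N\circ(a_{N^*}\otimes N)\circ(f\otimes N^*N)$. By (11), the whole chain sends $f$ to $\omega\circ(f\otimes A)$.

Let $\omega^\sharp:A\to A^*$ be the central morphism defined by $\mathrm{ev}_A\circ(\omega^\sharp\otimes A)=\omega$. Since $\mathrm{Hom}(VA,\mathbf 1)\cong\mathrm{Hom}(V,A^*)$, we have shown that $f\mapsto\omega^\sharp\circ f$ is bijective for every $V$. By the Yoneda lemma, $\omega^\sharp$ is invertible in $\mathcal C$. Its inverse is automatically central. The zigzag identities for $A$ now show that
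$$\Omega=\bigl(A\otimes(\omega^\sharp)^{-1}\bigr)\circ\mathrm{coev}_A$$
satisfies the two equations defining non-degeneracy. This proves Theorem A. ∎

## 3. Proof of Theorem B

Now $\mathcal C$ is pivotal. Let $T=F(\mathbf 1)=\bigoplus_jj^*j$, with the half braiding $s$ of Lemma 2. By (4), the counit $\varepsilon_{\mathbf 1}:T\to\mathbf 1$ has components $\mathrm{ev}_j$. As in [BV13], put
$$\kappa=\sum_j\dim_r(j)\;\mathrm{in}_j\circ\widetilde{\mathrm{coev}}_j:\mathbf 1\to T,\qquad\text{so that}\qquad\varepsilon_{\mathbf 1}\circ\kappa=\dim\mathcal C.$$
The next statement is obtained in [BV13] from the handleslide lemma. We derive it from the multiplicativity of $s$.

**Lemma 4.** *The central morphisms $\mathbf 1\to T$ are exactly the scalar multiples of $\kappa$.*

*Proof.* Define natural families
$$\pi_W=(W\otimes\mathrm{pr}_{\mathbf 1})\circ\lambda_{\mathbf 1,W}:W\to W,\qquad \varphi_X=(X\otimes\mathrm{pr}_{\mathbf 1})\circ s_X:TX\to X.$$
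The components of $\pi$ on $I$ show that $\pi_W$ is the projector onto the sum of the copies of $\mathbf 1$ in $W$.

By duality, $\mathbf 1$ does not occur in $j\ell^*$ if $j\neq\ell$. It occurs exactly once in $\ell\ell^*$, with inclusion a multiple of $\mathrm{coev}_\ell$ and projection a multiple of $\widetilde{\mathrm{ev}}_\ell$. These compose to $\mathrm{id}_{\mathbf 1}$, so $\dim_r\ell$ is invertible, and
$$\pi_{\ell\ell^*}=(\dim_r\ell)^{-1}\,\mathrm{coev}_\ell\circ\widetilde{\mathrm{ev}}_\ell,\qquad \pi_{j\ell^*}=0\quad(j\ne\ell).$$
By (6) we have $(j\otimes\varphi_X)\circ(\lambda_{\mathbf 1,j}\otimes X)=\pi_{jX}$. Equivalently,
$$\varphi_X\circ(\mathrm{in}_j\otimes X)=(\mathrm{ev}_j\otimes X)\circ(j^*\otimes\pi_{jX}).$$
Taking $X=\ell^*$ yields
$$\varphi_{\ell^*}=(\dim_r\ell)^{-1}\,(\ell^*\otimes\widetilde{\mathrm{ev}}_\ell)\circ(\mathrm{pr}_\ell\otimes\ell^*).\tag{12}$$
Thus $\varphi_{\ell^*}$ is $\mathrm{pr}_\ell$, up to duality and an invertible scalar. It follows that a morphism $h:Y\to YT$ is determined by the family
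$$(Y\otimes\varphi_X)\circ(h\otimes X),\qquad X\in\mathcal C.\tag{13}$$

Every $x\in\mathrm{Hom}(\mathbf 1,T)$ has the form $\sum_jx_j\,\mathrm{in}_j\circ\widetilde{\mathrm{coev}}_j$ with $x_j\in\Bbbk$. Put $\hat x_X=\varphi_X\circ(x\otimes X)$. This is a natural endomorphism of the identity functor, and (12) gives
$$\hat x_{\ell^*}=\frac{x_\ell}{\dim_r\ell}\,\mathrm{id}_{\ell^*}.$$

The morphism $x$ is central when $s_Y\circ(x\otimes Y)=Y\otimes x$ for all $Y$. Multiplicativity of $s$ gives $\varphi_{YX}=(Y\otimes\varphi_X)\circ(s_Y\otimes X)$. So the test (13) turns centrality of $x$ into the condition
$$\hat x_{YX}=Y\otimes\hat x_X\quad\text{for all }X,Y.$$
This holds if and only if $\hat x=c\cdot\mathrm{id}$ for some $c\in\Bbbk$; for necessity, take $X=\mathbf 1$. Every object is a direct sum of objects $\ell^*$, so this means $x_\ell=c\dim_r\ell$ for all $\ell$. That is, $x=c\kappa$. ∎

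*Proof of Theorem B(1).* By Lemma 4, $\dim\mathcal C$ is invertible if and only if $\varepsilon_{\mathbf 1}$ has a section in $\mathcal Z$.

Suppose $\mathbf 1$ is a retract of some $F(X)$ in $\mathcal Z$. The retraction $g:F(X)\to\mathbf 1$ factors as $\varepsilon_{\mathbf 1}\circ F(g\circ\eta_X)$, so $\varepsilon_{\mathbf 1}$ has a section.

Conversely, if $\varepsilon_{\mathbf 1}$ has a section, then every $N\in\mathcal Z$ is a retract of $TN$. Naturally in $P\in\mathcal Z$,
$$\mathrm{Hom}_{\mathcal Z}(TN,P)\cong\mathrm{Hom}_{\mathcal Z}(T,PN^*)\cong\mathrm{Hom}(\mathbf 1,PN^*)\cong\mathrm{Hom}(N,P).$$
Hence $TN\cong F(N)$, which is free. ∎

*Proof of Theorem B(2).* Over a field, $\mathcal C$ is semisimple abelian and its tensor product is exact. Kernels and cokernels of central morphisms therefore inherit half braidings. So $\mathcal Z$ is abelian and $U$ is exact and faithful. In particular, objects of $\mathcal Z$ have finite length, and $\mathcal Z$ is semisimple if and only if all its objects are projective.

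Free objects are projective, because $\mathrm{Hom}_{\mathcal Z}(F(X),-)\cong\mathrm{Hom}(X,U(-))$ is exact. Each $\varepsilon_N:F(N)\to N$ is an epimorphism, because $\eta_N$ splits it in $\mathcal C$. So the projective objects are exactly the retracts of free ones, and part (1) applies. ∎

*Proof of Theorem B(3).* A fusion category over a field is semisimple, so "only if" follows from part (2).

Conversely, suppose $\dim\mathcal C\ne0$. By part (2), every object of $\mathcal Z$ is a finite direct sum of simple objects. Hom spaces are finite-dimensional and $\Bbbk$ is algebraically closed, so each simple object has endomorphism ring $\Bbbk$. The unit object also has endomorphism ring $\Bbbk$. By adjunction, each simple object receives a nonzero morphism from some $F(i)$. It is therefore a summand of the finite-length object $\bigoplus_iF(i)$. So there are finitely many isomorphism classes of simple objects, and $\mathcal Z$ is a fusion category. ∎
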